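\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gr}{G_{\geq 0}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Positive Wilson loop diagrams and transversal positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agarwala and Marin Amat showed that planar Wilson loop diagrams, and certain non-planar ones, define positroids. We classify the diagrams that do so, allowing propagators with arbitrary supports: a transversal matroid without coloops is a positroid if and only if no set of its maximal presentation meets two gaps of another. This replaces a conjecture of Marcott that was disproved by Machacek and Nasr, and it solves both of their recognition problems in polynomial time. We then show that the matrices of such a presentation cover the entire positroid cell. For ordinary diagrams we prove the positivity conjecture in the following form: a well defined diagram is planar if and only if it has a chamber on which all maximal minors are non-negative. An explicit such chamber parametrizes the cell, and carries the Feynman form to the canonical form.
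\end{abstract}

\maketitle
\tableofcontents

Tree level amplitudes in planar $N=4$ super Yang-Mills theory can be written as sums over Wilson loop diagrams. A diagram $W$ with $k$ propagators on $n$ vertices prescribes which entries of a $k\times n$ matrix are non-zero, and so defines a transversal matroid $M(W)$. Agarwala and Marin Amat \cite{AMA} proved that $M(W)$ is a positroid when $W$ is well defined and planar \cite[Corollary 3.39]{AMA}, and also when its crossings are confined to exact subdiagrams \cite[Theorem 3.41]{AMA}. As they point out, the second result conflicts with the positivity conjecture, according to which the positive diagrams are exactly the planar ones.

Later work has extended these results in two directions. The first concerns matroids. Marcott \cite[Section 6]{Mar} allowed arbitrary supports, and showed that a transversal matroid with a noncrossing minimal presentation is a positroid. He conjectured the converse, and proved it in special cases, including presentations whose sets all have the same size. Machacek and Nasr \cite[Theorem 5.1]{MN} disproved the conjecture. They state two problems, which they treat for special families: to decide whether a given transversal matroid is a positroid, and to decide whether a given positroid is (fundamental) transversal \cite[Problems 1.1 and 1.2]{MN}. Sufficient conditions for another generalization of the diagrams appear in \cite{ADY}. The second direction concerns geometry. The cell of a planar diagram has dimension $3k$ \cite{Mar,AFY2}, and the matrices of the diagram cover it up to a set of measure zero \cite{Mar,AM}. The denominator of the Feynman integrand is the radical of the product of the Grassmann necklace minors \cite{AFY2}. Regions of positive parameters, with various choices of signs, are studied in \cite{HS}.

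In this paper we give a necessary and sufficient condition for an arbitrary diagram to define a positroid, Theorem \ref{mainthm}. It needs no hypothesis on the sizes of the supports, on density, or on rank. The point is to test the largest presentation of the matroid rather than a smallest one. This solves the first problem of Machacek and Nasr, and leads to a polynomial time solution of the second, Theorem \ref{reversethm} and Remark \ref{fundamentalrmk}. We also remove the exceptional set of measure zero: a diagram of full rank that satisfies our condition reaches every point of its positroid cell, Theorem \ref{coverthm}.

For ordinary diagrams we can say exactly which matrices are positive. A planar diagram has an explicit chamber of matrices that parametrizes its cell, and on which the Feynman form is the canonical form, Theorem \ref{planarthm}. A non-planar diagram has no positive chamber, even when its matroid is a positroid, Theorem \ref{positivitythm}. Thus the positivity conjecture, which fails for matroids, holds for chambers. Finally, we return to the question that motivates \cite{AMA}, of which diagrams become positive on twistor data. The genericity condition used there turns out to be too strong, Proposition \ref{toostrong}. We relax it and answer the question in Theorem \ref{admissiblethm}.

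Section \ref{diagramsec} defines the diagrams and their matrices. Section \ref{matroidsec} states the results on positroids that we use, which are due to da Silva, Ardila--Rinc\'on--Williams, Postnikov and Muller--Speyer. Section \ref{positroidsec} contains the classification, and Section \ref{cellsec} the results on cells. Section \ref{futuresec} lists what remains open.

\section{Wilson loop diagrams and their matrices}\label{diagramsec}

\subsection{Diagrams}

Throughout, $E$ is a finite ordered set, usually $[n]=\{1,\dots,n\}$, whose elements we call vertices and place in order on a circle.

\begin{dfn}
A \emph{diagram} $W$ on $E$ is a finite family $(V_p)_{p\in\fP}$ of subsets of $E$. The elements of $\fP$ are \emph{propagators}, and $V_p$ is the \emph{support} of $p$. For $P\subseteq\fP$ and $X\subseteq E$, write
\[ V_P=\bigcup_{p\in P}V_p, \qquad \Prop(X)=\{p\in \fP : V_p\cap X\neq\emptyset\}. \]
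A real matrix $(c_{p,v})_{p\in\fP,\,v\in E}$ has \emph{shape} $W$ if $c_{p,v}\neq0$ exactly when $v\in V_p$.
\end{dfn}

The diagrams that occur in physics are the following. The \emph{edge} $e$ of $[n]$ is the pair $\{e,e+1\}$, taken modulo $n$.

\begin{dfn}
A diagram on $[n]$ is \emph{ordinary} if each propagator is given as a pair $p=(i,j)$ of disjoint edges, its \emph{ends}, and $V_p=\{i,i+1,j,j+1\}$. It is \emph{well defined} if $|V_P|\geq|P|+3$ for all non-empty $P\subseteq\fP$. A set $P$ for which equality holds is \emph{exact}. Propagators $(a,c)$ and $(b,d)$ \emph{cross} if $a<b<c<d$. An ordinary diagram with no crossing pair is \emph{planar}.
\end{dfn}

For general supports we need a different notion of crossing.

\begin{dfn}
The \emph{gaps} of $S\subseteq E$ are the maximal cyclic intervals of $E$ that are disjoint from $S$. A diagram is \emph{untangled} if, for all propagators $p$ and $q$, the support $V_q$ meets at most one gap of $V_p$.
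\end{dfn}

A planar diagram is untangled, since each propagator lies weakly on one side of each other.

\begin{rmk}
A diagram fails to be untangled when there are $a,b,c,d$ in cyclic order with $a,c\in V_q\setminus V_p$ and $b,d\in V_p$. Marcott's definition of crossing \cite{Mar} asks in addition that $b\notin V_q$. The two notions agree when no support contains another, as in a minimal presentation. In general the difference matters. The supports $\{1,2,3,4\}$ and $\{2,4\}$ do not cross in Marcott's sense, but they do not define a positroid.
\end{rmk}

\subsection{Chambers and the Feynman form}

Let $W$ be an ordinary diagram. Each row of a matrix of shape $W$ is a sum of two \emph{end vectors}, one supported on each end. If $p$ and $q$ both end on the edge $e$, we call
\[ [p,q]_e=c_{p,e}\,c_{q,e+1}-c_{p,e+1}\,c_{q,e} \]
an \emph{edge minor}.

\begin{dfn}
A \emph{chamber} of $W$ is a connected component of the set of matrices of shape $W$ whose edge minors are all non-zero. It is \emph{positive} if all maximal minors are non-negative on it.
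\end{dfn}

Multiplying an end vector by a positive scalar preserves each chamber. Now suppose that $W$ is planar and well defined, with $k$ propagators, and draw it without crossings. Let $q_1,\dots,q_m$ be the propagators ending on the edge $e$, in order from the vertex $e$ to the vertex $e+1$. Put
\[ R_e=c_{q_1,e+1}\,[q_1,q_2]_e\cdots[q_{m-1},q_m]_e\;c_{q_m,e}, \]
and $R_e=1$ if $m=0$. The \emph{Feynman form} of $W$ is
\[ \Omega(W)=\frac{1}{\mathrm{Vol}(GL(1))^k}\,\frac{\prod_{p}\prod_{v\in V_p}dc_{p,v}}{\prod_e R_e}, \]
where $GL(1)^k$ rescales the rows. This is the part of the Wilson loop integrand that does not involve the twistors; see \cite{AFY2,AM}. Its poles all lie on the walls between chambers.

\section{The language of positroids}\label{matroidsec}

Nothing in this section is new. We refer to \cite{Oxley} for matroids, including the theorems of Hall and Rado.

The matroid of a subspace $U\subseteq\R^E$ is the column matroid of any matrix with row space $U$. Its cocircuits are the minimal supports of non-zero vectors of $U$. For $S\subseteq E$, write $U[S]$ for the space of vectors of $U$ supported in $S$. It has dimension $\dim U-\rk(E\setminus S)$, and its matroid on $S$ is the contraction by $E\setminus S$.

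The matroid $M(W)$ of a diagram is that of a generic matrix of shape $W$. A set $X$ is independent in $M(W)$ if and only if $|\Prop(Y)|\geq|Y|$ for all $Y\subseteq X$. Matroids of this form are called \emph{transversal}, and $W$ is called a \emph{presentation}. The next lemma is standard, and also appears in \cite{AMA}.

\begin{lem}\label{cycliclem}
Let $F$ be a union of circuits of $M(W)$. In a generic matrix of shape $W$, the rows $\Prop(F)$ are linearly independent on the columns $F$. In particular, $\rk F=|\Prop(F)|$.
\end{lem}

\begin{proof}
For a circuit $C$ we have $|C|-1=\rk C\leq|\Prop(C)|<|C|$, so the statement holds for $C$. A combination of rows that vanishes on $F$ therefore has zero coefficients on $\Prop(C)$, for every circuit $C\subseteq F$.
\end{proof}

The non-negative Grassmannian $\Gr(k,n)$ consists of the row spaces of $k\times n$ matrices of rank $k$ whose maximal minors $\Delta_B$ are non-negative. A \emph{positroid} is the matroid $M$ of such a space. Its \emph{cell} $\Sigma(M)$ is the set of points of $\Gr(k,n)$ with matroid $M$. Restrictions and contractions of positroids are positroids. A positroid is determined by the ranks of its cyclic intervals, since these determine its Grassmann necklace \cite{Pos,Oh}.

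\begin{thm}[da Silva; Ardila, Rinc\'on and Williams {\cite[Theorems 5.1 and 5.2]{ARW}}]\label{dasilva}
A matroid on $E$ is a positroid if and only if, whenever a circuit $C$ and a cocircuit $D$ are disjoint, $D$ lies in a single gap of $C$.
\end{thm}

For disjoint non-empty sets, $D$ lies in a single gap of $C$ if and only if $C$ lies in a single gap of $D$. A related criterion, in terms of connected flats, is given in \cite{Bonin}.

Let $U\subseteq\R^E$ have matroid $M$. For $x\in E$, let $I_x$ be the lexicographically first basis of $M$ in the order $x,x+1,\dots,x-1$. If $x$ is not a loop, let $w_x\in U$ be the vector that equals $1$ at $x$ and vanishes on $I_x\setminus x$. If $x$ is a loop, let $w_x=0$.

\begin{thm}[Muller and Speyer {\cite[Corollary 6.8 and Theorem 7.1]{MS}}]\label{twist}
Suppose that $M$ is a positroid. Then $\dim\mathrm{span}\{w_x:x\in X\}\leq\rk X$ for all $X\subseteq E$, with equality if $U\in\Sigma(M)$.
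\end{thm}

To match this with \cite{MS}, note that the $w_x$, written in a basis of $U$, are the columns of the right twist of $U$. The twist preserves the open positroid variety of $M$, on which $\Delta_B$ vanishes for all non-bases $B$. It also preserves $\Sigma(M)$, since it is a boundary measurement whose edge weights are Laurent monomials in Pl\"ucker coordinates.

Finally, let $G$ be a bipartite graph in a disk with boundary vertices $1,\dots,n$, each adjacent to a single interior vertex, which is white. Assume that every component of $G$ meets the boundary. A \emph{matching} is a set of edges covering each interior vertex exactly once, and we assume that one exists. Given positive edge weights, let $D_B$ be the total weight of the matchings that cover exactly the boundary vertices in $B$. A \emph{gauge transformation} rescales all the edges at an interior vertex.

\begin{thm}[Postnikov {\cite[Sections 12 and 16]{Pos}}; see \cite{PSW,Lam} for this formulation]\label{postnikov}
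The $D_B$ are the Pl\"ucker coordinates of a point of a non-negative Grassmannian, and as the weights vary these points fill exactly one positroid cell. If the map from gauge classes of weights to the cell is injective, then $G$ is reduced. In that case the product of the logarithmic differentials of the weights, modulo gauge, depends up to sign only on the cell.
\end{thm}

This form is called the \emph{canonical form} of the cell \cite{ABCGPT,Lam}.

\section{Wilson loop diagrams as positroids}\label{positroidsec}

\subsection{Saturated diagrams}

Many diagrams define the same matroid. We begin by enlarging each support as far as possible.

\begin{dfn}
Let $K$ be the set of coloops of $M(W)$. For $p\in\fP$, put
\[ \oV_p=\{x\in E\setminus K : \text{every circuit containing $x$ meets }V_p\}. \]
The \emph{saturation} $\oW$ is the diagram whose supports are the non-empty sets $\oV_p$, together with the singletons $\{x\}$ for $x\in K$.
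\end{dfn}

When there are no coloops, $\oW$ is the classical maximal presentation \cite{Bondy}. A vertex $x\notin K\cup V_p$ lies in $\oV_p$ exactly when it is a coloop of $M(W)|(E\setminus V_p)$. Hence $\oW$ can be computed in polynomial time by bipartite matching. Note also that $E\setminus(K\cup\oV_p)$ is the union of the circuits disjoint from $V_p$.

\begin{lem}\label{satlem}
We have $M(\oW)=M(W)$, and $\oW$ has exactly $\rk M(W)$ propagators.
\end{lem}

\begin{proof}
The elements of $K$ are coloops of both matroids, so we compare them on $E\setminus K$. Since $\oV_p\supseteq V_p\setminus K$, independent sets stay independent. A circuit of $M(W)$ that meets $\oV_p$ already meets $V_p$, so it stays dependent. The second claim is Lemma \ref{cycliclem}, applied to $\oW$ and $F=E\setminus K$.
\end{proof}

\subsection{Which diagrams define positroids}

\begin{thm}\label{mainthm}
For any diagram $W$, the following are equivalent.
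\begin{enumerate}
\item The matroid $M(W)$ is a positroid.
\item The saturation $\oW$ is untangled.
\item The matroid $M(W)$ has an untangled presentation.
\end{enumerate}
In particular, one can decide in polynomial time whether $M(W)$ is a positroid.
\end{thm}

\begin{proof}
Write $M=M(W)$. Lemma \ref{satlem} shows that (2) implies (3).

Assume (3). We may suppose that $W$ itself is untangled. Let $U$ be the row space of a generic matrix of shape $W$, and let $C$ be a circuit. Consider a propagator $p\notin\Prop(C)$ with $V_p\neq\emptyset$. Every row meets at most one gap of $V_p$, so the matrix restricted to $E\setminus V_p$ is block diagonal, with one block for each gap. Hence the circuit $C$ lies in a single gap of $V_p$. Equivalently, $V_p$ lies in a single gap of $C$.

By Lemma \ref{cycliclem}, $U[E\setminus C]$ is spanned by the rows $p\notin\Prop(C)$. It is therefore the direct sum of the spaces $U[g]$, as $g$ runs over the gaps of $C$. A cocircuit disjoint from $C$ is a minimal support in this direct sum, so it lies in one gap. Theorem \ref{dasilva} now gives (1).

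Assume (1). In the rest of the proof, $\Prop$ refers to $\oW$. A singleton has at most one gap, and the singleton supports meet at most one gap of any set. So it suffices to show, for each non-empty $A=\oV_p$, that no $\oV_q$ meets two gaps of $A$. Put $F=E\setminus(K\cup A)$, which is a union of circuits, and let $N=(M\setminus K)/F$. This is a matroid on $A$ with no coloops.

We claim that $N$ is connected. Suppose instead that $N=N|X\oplus N|Y$, with $X$ and $Y$ non-empty. Then $X$ and $Y$ are unions of circuits of $N$. Hence $F\cup X$, $F\cup Y$ and $F\cup A$ are unions of circuits of $M$, and
\[ \rk(F\cup X)+\rk(F\cup Y)=\rk F+\rk(F\cup A). \]
By Lemma \ref{cycliclem}, this says that $\Prop(F\cup X)\cap\Prop(F\cup Y)$ has $|\Prop(F)|$ elements. But this intersection contains both $\Prop(F)$ and $p$, and $p\notin\Prop(F)$. This proves the claim.

Consequently any two elements of $A$ lie in a common cocircuit of $N$, which is a cocircuit of $M$ contained in $A$. If a circuit $C\subseteq F$ met two gaps of $A$, then two elements of $A$ would lie in different gaps of $C$, contradicting Theorem \ref{dasilva}. Thus every circuit in $F$ lies in a single gap of $A$. It follows that $F\cap g$ is a union of circuits for each gap $g$ of $A$, and that $\rk F=\sum_g\rk(F\cap g)$. By Lemma \ref{cycliclem},
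\[ |\Prop(F)|=\sum_g|\Prop(F\cap g)|. \]
So no support meets two of the sets $F\cap g$. Since $\oV_q$ is disjoint from $K$, it meets at most one gap of $A$.
\end{proof}

\begin{eg}\label{hexagon}
On $[6]$, the propagators $(1,4)$ and $(2,5)$ have supports $\{1,2,4,5\}$ and $\{2,3,5,6\}$. This diagram is saturated and is not untangled, so it does not define a positroid. After adding the propagator $(3,6)$, all three supports saturate to $[6]$, and we obtain a positroid, namely the uniform matroid $U_{3,6}$.
\end{eg}

\subsection{Ordinary diagrams}

For well defined ordinary diagrams, Theorem \ref{mainthm} says that the sufficient condition of \cite[Theorem 3.41]{AMA} is necessary. This is an explicit form of a case that Marcott has already treated, that of supports of equal size \cite[Section 6]{Mar}. We include the deduction for later use.

Let $W$ be well defined, with $k$ propagators. Hall's theorem gives
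\begin{equation}\label{hall}
\rk([n]\setminus T)=k \quad\text{if } |T|\leq3, \qquad\qquad \rk([n]\setminus V_p)=k-1 \quad\text{for all } p.
\end{equation}
Thus all cocircuits have at least four elements, and each $V_p$ is a cocircuit.

\begin{cor}\label{ordinarycor}
A well defined ordinary diagram defines a positroid if and only if any two crossing propagators lie in a common exact set.
\end{cor}

\begin{proof}
The function $|V_P|-|P|$ is submodular, so two exact sets with a common propagator have an exact union. Hence the maximal exact sets, which we call blocks, partition $\fP$. The supports of two distinct blocks share at most two vertices, as otherwise their union would be exact.

A vertex $x\notin V_p$ lies in $\oV_p$ if and only if the other $k-1$ propagators cannot be matched into $[n]\setminus(V_p\cup x)$. By Hall's theorem, this happens if and only if $x\in V_Q$ for some exact set $Q\ni p$. So $\oV_p=V_P$, where $P$ is the block of $p$. Now let $P$ and $Q$ be distinct blocks.

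Suppose that $p\in P$ crosses $q\in Q$. If $V_Q$ meets at most one gap of $V_P$, then one end of $q$ is contained in $V_P$. If $V_P$ meets at most one gap of $V_Q$, then one end of $p$ is contained in $V_Q$. Two distinct edges cover at least three vertices, so these cannot both hold, and $\oW$ is not untangled.

Conversely, suppose that $V_Q$ meets two gaps of $V_P$, and let $g$ be one of them. Then some single $q\in Q$ meets two gaps. Otherwise, the members of $Q$ that meet $g$ and those that do not would form two non-empty sets whose supports share at most two vertices, giving $|V_Q|\geq|Q|+4$. The two ends of $q$ contain vertices in different gaps of $V_P$. So neither is an end of a member of $P$, and $P$ has ends on both sides of $q$. If no member of $P$ crossed $q$, then $P$ would split into two non-empty sets with disjoint supports, giving $|V_P|\geq|P|+6$. Hence some member of $P$ crosses $q$.
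\end{proof}

\subsection{Which positroids come from diagrams}

For general matroids, transversality cannot be decided with polynomially many oracle calls \cite{JK}. For positroids it can.

\begin{thm}\label{reversethm}
Given the rank function of a positroid $M$ on $[n]$ as an oracle, one can decide in time polynomial in $n$ whether $M$ is transversal, and if so find its saturated presentation.
\end{thm}

\begin{proof}
Delete the coloops, and let $E$ be the remaining ground set and $k$ its rank. List the cyclic intervals $I$ of $E$ that are unions of circuits, that is, those with $\rk(I\setminus x)=\rk I$ for all $x\in I$. We construct sets $A_1,\dots,A_k$ in turn. To construct $A_j$, start from $X=\emptyset$ and run once through the list, replacing $X$ by $X\cup I$ whenever
\begin{equation}\label{greedy}
k-\rk(X\cup I)>\#\{i<j : A_i\cap(X\cup I)=\emptyset\}.
\end{equation}
Then put $A_j=E\setminus X$. Accept if the diagram $(A_1,\dots,A_k)$ is untangled and gives every cyclic interval the same rank as $M$ does.

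If we accept, then this diagram defines a positroid by Theorem \ref{mainthm}, and that positroid must be $M$.

Conversely, let $M=M(W)$, and suppose by induction that $A_1,\dots,A_{j-1}$ form a subfamily of the $k$ supports of $\oW$. By Lemma \ref{cycliclem}, the left side of \eqref{greedy} counts the supports of $\oW$ that miss $X\cup I$. So \eqref{greedy} holds exactly when some unused support misses $X\cup I$. In particular, some unused support $A$ misses the final set $X$. The proof of Theorem \ref{mainthm} shows that each gap $g$ of $A$ is a union of circuits, so it is on the list. When $g$ was considered, the support $A$ witnessed \eqref{greedy}, so $g\subseteq X$. Hence $A_j=A$. Thus the algorithm constructs $\oW$, and accepts by Theorem \ref{mainthm}.
\end{proof}

\begin{rmk}\label{fundamentalrmk}
The fundamental case follows. A matroid is fundamental transversal if and only if it has a basis $B$ with $|B\cap F|=\rk F$ for every cyclic flat $F$ \cite{BKM}. For transversal $M$, in the notation above, this holds if and only if there are distinct vertices $b_1,\dots,b_k$ such that
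\[ b_i\in A_j\iff A_i\subseteq A_j, \]
which is a bipartite matching problem. Indeed, given $B$, label it so that $b_i\in A_i$. Taking $F=E\setminus A_j$ gives $|B\cap A_j|=\#\{i:A_i\subseteq A_j\}$, which forces the condition. Conversely, by Lemma \ref{cycliclem} the complement of a cyclic flat $F$ is the union of the supports that miss it. So the condition implies that $b_i\in F$ if and only if $A_i$ meets $F$, and exactly $\rk F$ of the $b_i$ lie in $F$.
\end{rmk}

\section{Wilson loop diagrams and positroid cells}\label{cellsec}

\subsection{Covering the cell}

Marcott \cite{Mar} showed that if $M(W)$ is a positroid, then the row spaces of matrices of shape $W$ are dense in its positroid variety. They need not cover the cell.

\begin{eg}
Take the diagram with three propagators from Example \ref{hexagon}. The vertices of a regular hexagon, in homogeneous coordinates, give a point $U$ of $\Sigma(U_{3,6})$. The vectors of $U$ with the three prescribed supports are the equations of the three long diagonals. These lines are concurrent, so the vectors do not span $U$.
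\end{eg}

We show that this cannot happen for an untangled diagram. Call a subspace \emph{positive up to signs} if it lies in the non-negative Grassmannian after some coordinates are negated. This property passes from $U$ to $U[T]\subseteq\R^T$. Indeed, if $J$ is a basis of $E\setminus T$, then up to a common factor
\[ \Delta_I(U[T])=\Delta_{I\cup J}(U)\prod_{i\in I}(-1)^{\#\{j\in J\,:\,j<i\}}. \]

\begin{lem}\label{sumlem}
Let $U,U'\subseteq\R^E$ have the same matroid, and let $U$ be positive up to signs. For every untangled family $(S_j)_{j\in J}$ of subsets of $E$,
\[ \dim\sum_{j\in J}U[S_j]\;\geq\;\dim\sum_{j\in J}U'[S_j]. \]
\end{lem}

\begin{proof}
We use induction on $|E|$, and discard empty members of the family. If $T=\bigcup_jS_j$ is not all of $E$, apply the inductive hypothesis to $U[T]$ and $U'[T]$. So assume that $T=E$.

Suppose that some member $S$ has gaps $g_1,\dots,g_m$ with $m\geq2$. Put $J_a=\{j:S_j\subseteq S\cup g_a\}$. These sets cover $J$, because the family is untangled. Each space $L_a=\sum_{j\in J_a}U[S_j]$ contains $U[S]$. The restrictions of the $L_a$ to $E\setminus S$ are supported on different gaps, so they are independent. Hence
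\[ \dim\sum_{j\in J}U[S_j]=\sum_{a=1}^m\dim L_a-(m-1)\dim U[S], \]
and the same formula holds for $U'$. We have $\dim U[S]=\dim U'[S]$. The lemma holds for each family $J_a$, since its union is not all of $E$. So it holds for $J$.

It remains to treat the case in which every $S_j$ is a cyclic interval. Negating coordinates does not affect the dimensions, so we may assume that $U$ is non-negative. Let $S=\{a,a+1,\dots,b\}$ be a cyclic interval, possibly all of $E$. For $x\in S$, put $Y_x=\{x+1,\dots,a-1\}$, which is empty if $x=a-1$. Let $X_S$ be the set of $x\in S$ that are not in the closure of $Y_x$. This set depends only on the matroid. Adding $b,b-1,\dots,a$ in turn to $E\setminus S$ shows that $|X_S|=\dim U[S]$.

For $x\in X_S$, the set $I_x\cap(Y_x\cup x)$ is a basis of $Y_x\cup x$, so $I_x\cap Y_x$ spans $Y_x$. Hence $w_x$ vanishes on $Y_x$. Thus $w_x$ lies in $U[S]$, with its last non-zero entry in $S$ at $x$. The vectors $w_x$, for $x\in X_S$, therefore form a basis of $U[S]$ (compare \cite[Lemma 6.9]{MS}). The same holds in $U'$. By Theorem \ref{twist}, the left side of the inequality equals $\rk(\bigcup_jX_{S_j})$, and the right side is at most this number.
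\end{proof}

\begin{thm}\label{coverthm}
Let $W$ be an untangled diagram with $\rk M(W)=|\fP|$. Then every point of $\Sigma(M(W))$ is the row space of a matrix of shape $W$. In particular, the cell of every transversal positroid is covered by the matrices of its saturated presentation.
\end{thm}

\begin{proof}
Let $U\in\Sigma(M(W))$, and let $U'$ be the row space of a generic matrix of shape $W$. The rows of this matrix are independent, so Lemma \ref{sumlem} gives
\[ \dim\sum_{p\in P}U[V_p]\geq\dim\sum_{p\in P}U'[V_p]\geq|P| \qquad\text{for all } P\subseteq\fP. \]
By Rado's theorem there are linearly independent vectors $u_p\in U[V_p]$, and then a generic choice of the $u_p$ is independent. The row $p$ of the generic matrix shows that $E\setminus V_p$ is a flat. Hence a generic vector of $U[V_p]$ has support exactly $V_p$. The last statement follows from Theorem \ref{mainthm} and Lemma \ref{satlem}.
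\end{proof}

\subsection{Planar diagrams}

Let $W$ be a planar, well defined ordinary diagram with $k$ propagators, drawn without crossings. Its $2k$ ends are ordered along the boundary, starting from the vertex $1$. Order the rows by their first ends. Let $d(p)$ be the number of propagators that have both ends between the first and second ends of $p$.

Let $\be_1,\dots,\be_n$ be the standard basis of $\R^n$, and put $\be_{n+1}=(-1)^{k-1}\be_1$. If the edge $e$ carries $m$ ends, assign to them, in order, the vectors $t_1,\dots,t_m$ defined by
\begin{equation}\label{recursion}
t_0=\be_e,\qquad t_a=x_a\,t_{a-1}+y_a\,\be_{e+1},\qquad x_a,y_a>0.
\end{equation}
This recursion is modelled on the change of variables in the Feynman rules \cite[Section 1.1]{AMA}. Writing $t_a=\alpha_a\be_e+\beta_a\be_{e+1}$, it says exactly that all $\alpha_a$ and $\beta_a$ are positive and that $\beta_1/\alpha_1<\dots<\beta_m/\alpha_m$.

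\begin{dfn}
Let $\cK(W)$ be the set of matrices whose row $p$ is $t_p+(-1)^{d(p)}t'_p$, where $t_p$ and $t'_p$ are the vectors assigned by \eqref{recursion} to the first and second ends of $p$.
\end{dfn}

The set $\cK(W)$ is connected, and is cut out by prescribing the signs of the entries and of the edge minors. So it is a chamber.

\begin{thm}\label{planarthm}
Let $W$ be planar and well defined.
\begin{enumerate}
\item The chamber $\cK(W)$ is positive, and taking row spaces gives a diffeomorphism
\[ \cK(W)/\R_{>0}^k\longrightarrow\Sigma(M(W)). \]
\item A matrix of shape $W$ has its row space in $\Sigma(M(W))$ if and only if it lies in $\cK(W)$ after some rows are negated.
\item The diffeomorphism identifies $\Omega(W)$ with the canonical form, up to sign.
\end{enumerate}
\end{thm}

\begin{proof}
We build an acyclic network in the disk. Place a source at the middle of each propagator, and a node at each end, slightly inside the boundary. Draw an arc of weight $1$ from each source to each of its two ends. On the edge $e$, draw an arc of weight $x_a$ from the end $a$ to the end $a-1$, or to the vertex $e$ if $a=1$. Draw also an arc of weight $y_a$ from the end $a$ to the vertex $e+1$, passing between the ends and the boundary. This network is planar.

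We claim that, for a matrix in $\cK(W)$, the minor $\Delta_B$ is the total weight of the systems of vertex-disjoint paths from the $k$ sources to $B$. Expand the wedge product of the rows as a sum over the choices of one end of each propagator, and sort each term into boundary order. The term that uses all the first ends is already sorted. Since $W$ is planar, replacing the first end of $p$ by the second moves one factor past exactly $d(p)$ others. The signs therefore cancel, and the product of the rows is the sum of the sorted products of the chosen vectors.

Consider the ends chosen on one edge $e$. If only $a$ is chosen, then $\alpha_a$ and $\beta_a$ are the total weights of the paths from $a$ to $e$ and to $e+1$. If $a<b$ are chosen, then
\[ t_a\wedge t_b=\alpha_a\Big(\sum_{a<c\leq b}x_bx_{b-1}\cdots x_{c+1}\,y_c\Big)\be_e\wedge\be_{e+1}, \]
and the coefficient is the total weight of the disjoint pairs of paths from $a$ and $b$. If three or more are chosen, the product is zero and there are no disjoint systems. Multiplying over all edges gives monomials $\be_{v_1}\wedge\dots\wedge\be_{v_k}$ with $1\leq v_1\leq\dots\leq v_k\leq n+1$. Such a monomial vanishes if a vertex is used twice. Otherwise it is a standard basis vector with coefficient $+1$, by the choice of sign in $\be_{n+1}$. This proves the claim, and shows that $\cK(W)$ is positive.

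Now turn the network into a bipartite graph $G$. Colour the sources white. Split every other node, including the vertices $v\in[n]$, into a black vertex that receives the incoming arcs and a white vertex that emits the outgoing arcs. Join these by an edge of weight $1$. Join the white copy of each $v\in[n]$ to a new boundary vertex $v$, with weight $1$. The incoming arcs at each node are consecutive, so $G$ is planar. Disjoint path systems correspond to matchings: take the arcs and boundary edges on the paths, together with the new edge at each unused node. Hence $\Delta_B=D_B$.

Every positive weighting of $G$ is gauge equivalent to one of the form above. To see this, normalize the boundary edges and the arcs leaving the sources by gauge transformations at the vertices where they enter the split nodes, and then normalize each splitting edge at its other vertex. The remaining gauge freedom is one scalar for each source, and it rescales the corresponding row. By Theorem \ref{postnikov}, the image of $\cK(W)$ is an entire positroid cell. Since $\cK(W)$ contains generic matrices of shape $W$, this cell is $\Sigma(M(W))$.

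For $U$ in the cell, \eqref{hall} shows that $U[V_p]$ is a line. It is spanned by a vector with entries $\pm\Delta_{H\cup v}(U)$, where $H$ is a basis of $[n]\setminus V_p$. So a matrix of shape $W$ with row space $U$ is unique up to scaling its rows, and depends smoothly on $U$. This proves (1) and (2), and shows that $G$ is reduced.

For (3), put $\alpha_0=1$, $\beta_0=0$ and $\delta_a=\alpha_{a-1}\beta_a-\alpha_a\beta_{a-1}$. Then $x_a=\alpha_a/\alpha_{a-1}$ and $y_a=\delta_a/\alpha_{a-1}$. The change of variables is block triangular, so
\[ \prod_{a=1}^m\frac{dx_a\,dy_a}{x_ay_a}=\prod_{a=1}^m\frac{\alpha_{a-1}\,d\alpha_a\,d\beta_a}{\alpha_a\delta_a}=\frac{\prod_a d\alpha_a\,d\beta_a}{\alpha_m\,\delta_1\cdots\delta_m}. \]
The last denominator is $\pm R_e$. Taking the product over all edges and dividing by the row scalings gives the form in Theorem \ref{postnikov}.
\end{proof}

\begin{rmk}
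Distinct planar diagrams can define the same matroid \cite{AMA,AFY1}, while their integrals differ \cite{AMA}. By Theorem \ref{planarthm}, they parametrize the same cell and define the same form on it, up to sign. The integrals can thus differ, beyond a sign, only through the factors that involve the twistors.
\end{rmk}

\subsection{Non-planar diagrams}

We now prove the positivity conjecture for chambers.

\begin{thm}\label{positivitythm}
A well defined ordinary diagram has a positive chamber if and only if it is planar.
\end{thm}

\begin{proof}
One direction is Theorem \ref{planarthm}. For the other, let $p=(e_1,e_3)$ and $q=(e_2,e_4)$, with $e_1<e_2<e_3<e_4$, and suppose that $\cK$ is a positive chamber. We find four minors whose product is negative.

First choose $k+2$ distinct vertices: a vertex $u_i$ in each edge $e_i$, and a vertex $u_r\in V_r$ for each propagator $r\neq p,q$. To check Hall's condition, take $h$ of the four edges and a set $Q$ of the other propagators. If $Q=\emptyset$, the $h$ edges cover at least $h$ vertices. If $Q\neq\emptyset$ and $h\leq3$, then $|V_Q|\geq|Q|+h$. If $h=4$, then $|V_{Q\cup\{p,q\}}|\geq|Q|+5$.

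Fix a matrix $\cM\in\cK$. Select the four end vectors of $p$ and $q$, and for each other $r$ the end vector whose edge contains $u_r$. Let $T$ be the square matrix with these rows and with the columns $u_i$ and $u_r$, in matching order. Its diagonal entries are non-zero, and each row has at most one other non-zero entry. Regard the off-diagonal entries as arrows between adjacent vertices of the polygon. As $k+2<n$, no cycle of arrows goes round the polygon. So every cycle has length two, and comes from two selected ends on the same edge.

It follows that each principal minor of $T$ is, up to sign, a product of diagonal entries and edge minors, with one edge minor for each two-cycle that it contains. In particular it is non-zero. For $i\in\{1,3\}$ and $j\in\{2,4\}$, let $T_{ij}$ be the principal minor on $u_i$, $u_j$ and all the $u_r$. The edges $e_1,\dots,e_4$ are distinct, so no two-cycle contains two of $u_1,\dots,u_4$. Hence $T_{ij}=f\,f_if_j$ for some non-zero numbers $f,f_1,\dots,f_4$, and
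\[ T_{12}T_{14}T_{32}T_{34}>0. \]

Let $\cM_{ij}$ be obtained from $\cM$ by keeping only one end vector in each row: the one on $e_i$ in row $p$, the one on $e_j$ in row $q$, and the selected one in every other row. It lies in the closure of $\cK$, so its maximal minors are non-negative. Its minor on the columns $u_i$, $u_j$ and $u_r$ is $\epsilon_{ij}T_{ij}$. Here $\epsilon_{ij}$ is, up to a sign independent of $i$ and $j$, the sign of the permutation that sorts $(u_i,u_j,\dots,u_r,\dots)$. In the product of the four signs, every inversion that involves some $u_r$ occurs an even number of times. Therefore
\[ \prod_{i,j}\epsilon_{ij}=\prod_{i,j}\sgn(u_j-u_i)=-1, \]
because $u_1,u_2,u_3,u_4$ are distinct and in cyclic order. The four non-negative minors thus have a negative product, which is a contradiction.
\end{proof}

\subsection{Admissible diagrams}

Let $W$ be an ordinary diagram with $k$ propagators and $n\geq k+4$. We recall the setting of \cite[Section 1]{AMA}. A \emph{twistor configuration} $\cZ_*$ consists of an $n\times(k+4)$ matrix $\cZ$ with rows $Z_v$ and positive maximal minors, together with a reference row $Z_*\in\R^4\times\{0\}$. A superscript $\mu$ denotes the first four coordinates. We call the configuration \emph{regular} if no maximal minor of $\cZ_*$ or of $\cZ_*^\mu$ vanishes. The matrix $\cM(W(\cZ_*))=(c_{p,v})$, of shape $W$, is then obtained by Cramer's rule from the relations
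\begin{equation}\label{cramer}
c_{p,0}Z_*^\mu+\sum_{v\in V_p}c_{p,v}Z_v^\mu=0.
\end{equation}

In \cite[Definitions 1.8 and 1.11]{AMA}, a diagram is called admissible if this matrix represents a point of $\Gr(k,n)$ for some regular configuration in which $\cZ^\mu$ also has positive maximal minors. This last requirement has to be dropped.

\begin{prop}\label{toostrong}
If $k\geq2$ and $\cZ^\mu$ has positive maximal minors, then $\cM(W(\cZ_*))$ does not represent a point of $\Gr(k,n)$.
\end{prop}

\begin{proof}
Suppose that its row space $U$ lies in $\Gr(k,n)$. If $v$ is the first coordinate that does not vanish on $U$, then $\{u\in U:u_v=0\}$ is again non-negative, with Pl\"ucker coordinates $\Delta_{v\cup I}(U)$. Repeating this gives a subspace $U_2\subseteq U$ in $\Gr(2,n)$. By \eqref{cramer}, the map $u\mapsto\sum_vu_vZ_v^\mu$ sends $U$ into a line, so it kills some non-zero $u\in U_2$. We use the Gantmakher--Krein theorem \cite[Theorem 1.1]{Karp}. A vector in a non-negative $r$-plane changes sign at most $r-1$ times, and a non-zero vector orthogonal to a strictly positive $r$-plane changes sign at least $r$ times. So $u$ changes sign at most once and at least four times, which is impossible.
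\end{proof}

\begin{dfn}
We call $W$ \emph{admissible} if $\cM(W(\cZ_*))$ represents a point of $\Gr(k,n)$ for all $\cZ_*$ in some non-empty open set of regular configurations.
\end{dfn}

\begin{thm}\label{admissiblethm}
An ordinary diagram with $n\geq k+4$ is admissible if and only if it is well defined and any two crossing propagators lie in a common exact set.
\end{thm}

\begin{proof}
Let $z_v$ be the image of $Z_v^\mu$ in $\R^4/\R Z_*^\mu$. In a regular configuration any three of the $z_v$ are independent, and row $p$ is the unique relation, up to scale, among the $z_v$ with $v\in V_p$. The rows in a non-empty set $P$ therefore span a space of dimension at most $|V_P|-3$. So an admissible diagram is well defined, as in \cite[Theorem 1.13]{AMA}. We assume this from now on.

We claim that every matrix $\cM$ of shape $W$ with matroid $M(W)$ comes from a regular configuration, up to row scaling. Let $U$ be its row space, and take any positive $\cZ$. The column span of $\cZ$ meets $U^\perp$ in dimension at least four. After a change of basis of determinant $1$, we may assume that the first three columns lie in $U^\perp$. Let $Z_*$ be the fourth unit vector. By \eqref{hall}, $U^\perp$ projects onto any three coordinates. So we may perturb the first three columns inside $U^\perp$ to make all their $3\times3$ minors non-zero. A generic small perturbation of the other columns then makes the configuration regular, and $\cZ$ stays positive. The rows of $\cM$ are relations among the $z_v$, which proves the claim.

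It follows that, for each basis $B$ of $M(W)$, the minor $\Delta_B$ of $\cM(W(\cZ_*))$ is a non-zero polynomial in the twistors. Every non-empty open set of configurations thus contains one that realizes $M(W)$. If $W$ is admissible, then $M(W)$ is a positroid, and Corollary \ref{ordinarycor} gives the condition on crossings.

Conversely, suppose that this condition holds, so that $M(W)$ is a positroid. We need one matrix of shape $W$ that represents a point of the cell. Let $L$ be the linear space of matrices whose row $p$ is supported in $\oV_p$. By Theorem \ref{coverthm}, some matrix in $L$ represents a point of the cell. All nearby matrices in $L$ then do so too, because the minors of non-bases vanish on $L$. For each $p$, fix a basis $H_p$ of $[n]\setminus V_p$. For $X\in L$, the vector
\[ u_p(X)=\big(\det(X_{H_p},X_v)\big)_{v\in[n]} \]
lies in the row space of $X$, and has support $V_p$ whenever $X$ has matroid $M(W)$. Linear independence of the $u_p(X)$ is a Zariski open condition on $L$. It holds at a generic matrix of shape $W$, where $u_p(X)$ is a non-zero multiple of row $p$. So it holds at some $X$ in the cell, and the $u_p(X)$ form the required matrix.

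By the claim, this matrix comes from a regular configuration. For nearby configurations the minors of bases keep their signs and the other minors vanish, so $W$ is admissible.
\end{proof}

\section{Future work}\label{futuresec}

Our results concern tree level diagrams in which each propagator contributes one row. We close with three questions that they do not answer.

\begin{enumerate}
\item The generalized diagrams of \cite{ADY} allow propagators of higher capacity, and their matroids need not be transversal. Theorem \ref{mainthm} applies only to those that are. Is there a notion of saturation for the others?
\item Theorem \ref{coverthm} covers the cell of every transversal positroid, but we describe the positive matrices by explicit inequalities only for planar ordinary diagrams. It would be useful to have a network like that of Theorem \ref{planarthm} for every untangled diagram.
\item Loop level diagrams have propagators that end on lines in the interior. One may ask whether Theorem \ref{positivitythm} has an analogue for them.
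\end{enumerate}

\end{document}
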